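\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Nearly K\"ahler manifolds of cohomogeneity one]{Six-dimensional nearly K\"ahler manifolds\\ of cohomogeneity one: a short proof\\ of the Podest\`a--Spiro theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Podest\`a and Spiro found a 2-parameter family of $\SU_2\times\SU_2$-invariant strict nearly K\"ahler structures on $S^2\times S^3\times\bR$, and a 1-parameter family on $TS^3$ with exactly two locally homogeneous members. We give a short, self-contained proof of their theorem. Existence near the singular orbit follows from the implicit function theorem. All statements on isometries and homogeneity follow from the Gauss curvature of one totally geodesic surface.
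\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{nearly K\"ahler} (NK for short) when the tensor $\nabla J$ is skew-symmetric, and \emph{strict} when moreover $\nabla_XJ\neq0$ for all tangent vectors $X\neq 0$. In dimension six, strict NK metrics are Einstein and their cones have holonomy in $\mathrm G_2$. The homogeneous examples were classified by Butruille (\cite{Bu}). The first compact, simply connected, inhomogeneous ones are due to Foscolo and Haskins (\cite{FH}) and have cohomogeneity one; examples of cohomogeneity two have just appeared in \cite{Zh}.

The study of cohomogeneity one was begun by Podest\`a and Spiro (\cite{PS1,PS2}). Our purpose is to give a simpler proof of the main result of \cite{PS2}, which is the following.

\begin{theo}\label{main}
Let $G=\SU_2\times\SU_2$ and let $K\subset G$ be the diagonal circle.
\begin{itemize}
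\item[1)] The manifold $G/K\times\bR$ carries a smooth 2-parameter family of $G$-invariant strict NK structures, which are pairwise non-isometric and not locally homogeneous.
\item[2)] The manifold $TS^3\cong G\times_{\SU_2}\bR^3$ carries pairwise non-isometric, $G$-invariant strict NK structures $(g_c,J_c)$, depending smoothly on $c\in\,]0,+\infty[$. They are locally homogeneous only for $c=1$ and $c=4/9$. For these two values they are $G$-equivalent to tubular neighborhoods of a singular orbit $S^3$ in the homogeneous NK manifolds $S^6$ and $S^3\times S^3$, respectively.
\end{itemize}
\end{theo}

We shall see that distinct members of either family do not even have isometric open subsets.

In \cite{PS2}, the structures on $TS^3$ come from a formal power series, Malgrange's theorem on singular differential equations (\cite{Ma}) and the analyticity of Einstein metrics. The claims on isometries rest on the classifications in \cite{Bu,PS1} and on a case by case study of algebras of Killing fields. Foscolo and Haskins gave a more geometric construction of both families (\cite{FH}, \S\S2--4), based on the $\SU_2$-structures of Conti and Salamon (\cite{CS}). At the singular orbit they use the smoothness criteria of Eschenburg and Wang (\cite{EW}) and a general theorem on singular initial value problems. Our equations in \S\ref{equations}, written for a curve in Minkowski 3-space, are those of \cite{FH} up to normalization, and the variable $s$ is essentially that of \cite{PS2}. The first Taylor coefficients at the singular orbit were also computed in \cite{FH}.

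The simplification comes from three observations.
\begin{itemize}
\item[a)] The equations are a \emph{linear} system with one unknown coefficient $p$, together with one algebraic relation. After a rescaling, the implicit function theorem solves them at the singular orbit and gives analyticity, uniqueness and smooth dependence on $c$ at the same time. (The device of rescaling is classical for regular equations, see \cite{Ro}.)
\item[b)] The K\"ahler form is a combination of four polynomial forms on $TS^3$, so its smoothness can be read off. The remaining tensors then extend by Hitchin's formula for $J$ (\cite{Hi1}), which is used for the same purpose in \cite{PS2}.
\item[c)] The Gauss curvature $\kappa$ of a surface fixed by $K$ is a critical value of the sectional curvature. By Sard's theorem, a non-constant $\kappa$ excludes local homogeneity and forces local isometries to preserve the orbits. No classification and no Killing fields are needed.
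\end{itemize}
Apart from textbook results and the definitions of the two homogeneous examples, we quote only the description of strict NK structures by differential forms, recalled in \S\ref{forms}. We do not need, and do not reprove, the further fact from \cite{PS2,FH} that all invariant NK structures arise from these equations.

After the preliminaries of \S2, we set up the equations in \S3. In \S4 we introduce $\kappa$, describe the two homogeneous solutions and find isometric invariants. Claims (1) and (2) are proved in \S5 and \S6.

Throughout, $\SU_2$ is the group of unit quaternions and $x\cdot y$ is the Euclidean product of $\bH$. For an indexed family of 1-forms we abbreviate $A_l\wedge A_m$ to $A_{lm}$.

\section{Preliminaries}

\subsection{NK structures and differential forms}\label{forms}
Let $\epsilon=\pm1$. A pair $(\omega,\Omega)$ of forms on a 6-manifold will be called an \emph{$\epsilon$-structure} if at each point there is a complex coframe $\theta_1,\theta_2,\theta_3$ with
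\begin{equation}\label{coframe}
\omega=\tfrac i2\big(\theta_1\wedge\bar\theta_1+\epsilon\,\theta_2\wedge\bar\theta_2+\epsilon\,\theta_3\wedge\bar\theta_3\big),\qquad \Omega=\theta_1\wedge\theta_2\wedge\theta_3 .
\end{equation}
It determines the almost complex structure $J$ for which $\Omega$ has type $(3,0)$, and the metric
$$g=\omega(\cdot,J\cdot)=|\theta_1|^2+\epsilon\,(|\theta_2|^2+|\theta_3|^2).$$
For $\epsilon=1$ it is an $\SU_3$-structure, while for $\epsilon=-1$ the signature of $g$ is $(2,4)$. We use the following standard fact (\cite{Re,Hi2}): \emph{the strict NK structures of scalar curvature $30$ on a 6-manifold are exactly the pairs $(g,J)$ determined by the $\SU_3$-structures that satisfy}
\begin{equation}\label{NK}
d\omega=3\Re\Omega,\qquad d\Im\Omega=-2\,\omega^2 .
\end{equation}
All NK structures below are normalized in this way.

\begin{lem}\label{Jlemma}
An $\epsilon$-structure with $d\omega=3\Re\Omega$ satisfies, for every vector $X$,
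\begin{equation}\label{Jformula}
3\,\imath_{JX}\,\omega^3=-(\imath_Xd\omega)\wedge d\omega .
\end{equation}
In particular, if $(g,J)$ and $(\tilde g,\tilde J)$ are strict NK structures with $\tilde\omega=k\omega$ for a constant $k$, then $k=\pm1$ and $(\tilde g,\tilde J)=(g,kJ)$.
\end{lem}

\begin{proof}
Since $\omega^3$ does not depend on the sign in \eqref{coframe}, we may take $\epsilon=1$. By $\SU_3$-invariance it is enough to check one vector $X\ne0$. Write $\theta_l=a_l+ib_l$ and let $X$ be the vector of the dual frame corresponding to $a_1$. With $\nu=a_1\wedge a_2\wedge b_2\wedge a_3\wedge b_3$, we have $\imath_{JX}\omega^3=-6\nu$ and $\imath_X\Re\Omega\wedge\Re\Omega=2\nu$. This is \eqref{Jformula}. If $\tilde\omega=k\omega$, then \eqref{Jformula} gives $k\tilde J=J$, and the last claim follows.
\end{proof}

\subsection{Invariant forms on $G/K$}
Let $K=\{(e^{i\theta},e^{i\theta})\}$. For $(q_1,q_2)\in G$ put
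$$A=\bar q_1\,dq_1=A_1i+A_2j+A_3k,\qquad B=\bar q_2\,dq_2=B_1i+B_2j+B_3k,$$
so that $dA_1=-2A_{23}$ and $dB_1=-2B_{23}$, and cyclically. The forms
\begin{gather*}
\eta=B_1-A_1,\qquad \sigma_0=2(A_{23}+B_{23}),\qquad \sigma_1=2(A_{23}-B_{23}),\\
\sigma_2=2(A_3\wedge B_2-A_2\wedge B_3),\qquad \sigma_3=2(A_2\wedge B_2+A_3\wedge B_3)
\end{gather*}
descend to $G$-invariant forms on $G/K$. They satisfy
\begin{equation}\label{structure}
\begin{gathered}
d\eta=\sigma_1,\qquad d\sigma_0=0,\qquad d\sigma_2=2\eta\wedge\sigma_3,\qquad d\sigma_3=-2\eta\wedge\sigma_2,\\
-\sigma_0^2=\sigma_1^2=\sigma_2^2=\sigma_3^2\neq0,\qquad \sigma_l\wedge\sigma_m=0\quad(l\neq m).
\end{gathered}
\end{equation}
Let $V$ be the real span of $\sigma_0,\sigma_1,\sigma_2$. We write its elements as $u=\sum u_l\sigma_l=(u_0,u_1,u_2)$. Then
$$u\wedge v=\langle u,v\rangle\,\sigma_1^2,\qquad\text{where}\quad \langle u,v\rangle=-u_0v_0+u_1v_1+u_2v_2 .$$
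We denote by $\gn$ the kernel of $\eta$ in $T_{eK}G/K$. It has coframe $A_2,A_3,B_2,B_3$, and $(e^{i\theta},e^{i\theta})$ acts on it by rotating two planes through the angle $2\theta$.

\subsection{Polynomial forms on $TS^3$}\label{TS3}
The group $G$ acts on
$$TS^3=\{(x,y)\in\bH^2:\ |x|=1,\ x\cdot y=0\}$$
by $(x,y)\mapsto(q_2x\bar q_1,\,q_2y\bar q_1)$. We identify $]0,+\infty[\,\times G/K$ with the complement of the zero section by setting $x=q_2\bar q_1$ and $y=s\,q_2i\bar q_1$, so that $s=|y|$. Then
$$\bar q_2\,dx\,q_1=B-A,\qquad \bar q_2\,dy\,q_1=-s\eta+i\,ds+s(A_3+B_3)j-s(A_2+B_2)k .$$
Hence the following forms, which are smooth on all of $TS^3$, are given for $s>0$ by
\begin{equation}\label{poly}
\begin{gathered}
\lambda:=y\cdot dx=s\,\eta,\qquad y\cdot dy=s\,ds,\\
\chi_1:=\det(x,y,dx,dx)=\tfrac12s\,(\sigma_0+\sigma_2),\\
\chi_2:=\det(x,y,dy,dy)=\tfrac12s^3(\sigma_0-\sigma_2).
\end{gathered}
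\end{equation}
Here $\chi_1(X,Y)=\det(x,y,dx(X),dx(Y))$, and similarly for $\chi_2$. Note that $d\lambda$ is the canonical symplectic form of $TS^3\cong T^*S^3$.

\section{The equations}\label{equations}

Let $I$ be an interval with coordinate $s$, and let $p:I\to\,]0,+\infty[$ and $u:I\to V$ be real analytic. We put
$$v=u'-p\,\sigma_1,\qquad w=\langle u,u\rangle$$
and consider the system
\begin{equation}\label{system}
v'=4u_2\,\sigma_2-12p\,u,\qquad 9p\,w=4u_2^2 ,
\end{equation}
together with the quantities
$$C_1=v_1+6w,\qquad C_2=\langle u,v\rangle,\qquad C_3=\langle v,v\rangle-4u_2^2 .$$
Using \eqref{system} we find $C_1'=12\,C_2$, $C_2'=C_3+p\,C_1$ and $C_3'=-24p\,C_2$. This system is linear and homogeneous, so the $C_l$ vanish identically if they vanish at one point.

\begin{definition}
A \emph{solution} is a pair $(p,u)$ satisfying \eqref{system}, with $C_1=C_2=C_3=0$ at one point, and hence at all points.
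\end{definition}

For a solution, $C_1=0$, $C_2=0$ and the last component of the first equation in \eqref{system} give
\begin{equation}\label{reduced}
u_1'=p-6w,\qquad w'=2p\,u_1,\qquad u_2''=(4-12p)\,u_2 .
\end{equation}

\begin{prop}\label{construction}
Let $(p,u)$ be a solution with $w>0$ on $I$. Then
\begin{equation}\label{ansatz}
\omega=p\,ds\wedge\eta+u,\qquad \Omega=\tfrac13(ds+i\eta)\wedge(v-2iu_2\,\sigma_3)
\end{equation}
is a $G$-invariant $\epsilon$-structure on $I\times G/K$ satisfying \eqref{NK}. Its metric is
\begin{equation}\label{metric}
g=p\,(ds^2+\eta^2)+\epsilon\,h_s,
\end{equation}
where $h_s$ is a $K$-invariant Euclidean product on $\gn$ with volume form $\frac12w\,\sigma_1^2$.
\end{prop}

\begin{proof}
Put $\theta_1=\sqrt p\,(ds+i\eta)$ and $\Theta=(v-2iu_2\sigma_3)/(3\sqrt p)$. The equations $C_3=0$, $C_2=0$ and $9pw=4u_2^2$ give, on $\gn$,
$$\Theta\wedge\Theta=0,\qquad \Theta\wedge u=0,\qquad \Theta\wedge\bar\Theta=2\,u\wedge u\neq0 .$$
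Thus $\Theta=\theta_2\wedge\theta_3$ for a complex coframe $\theta_2,\theta_3$ of $\gn$. In this coframe $u$ has type $(1,1)$ and its Hermitian matrix has determinant $1$. After a unimodular change of coframe the matrix is $\epsilon$ times the identity. This proves \eqref{coframe} and \eqref{metric}. Finally, by \eqref{structure},
\begin{align*}
d\omega&=ds\wedge v+2u_2\,\eta\wedge\sigma_3=3\Re\Omega,\\
3\,d\Im\Omega&=d(\eta\wedge v-2u_2\,ds\wedge\sigma_3)=v_1\sigma_1^2+ds\wedge\eta\wedge(v'-4u_2\sigma_2)\\
&=-6\,(w\,\sigma_1^2+2p\,ds\wedge\eta\wedge u)=-6\,\omega^2 .\qedhere
\end{align*}
\end{proof}

We call a solution \emph{positive} on $I$ if $w>0$ and $\epsilon=1$ there. It then defines a $G$-invariant strict NK structure on $I\times G/K$.

\section{Local homogeneity and isometric invariants}

\subsection{The function $\kappa$}
To a solution we associate the analytic function
$$\kappa=-\frac{(\log p)''}{2p}.$$
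For a positive solution, we regard $p$, $w$ and $\kappa$ also as functions on $I\times G/K$.

\begin{lem}\label{sard}
Consider a positive solution and a connected set $Z\subset I\times G/K$. If the curvature tensors at any two points of $Z$ correspond under a linear isometry, then $\kappa$ is constant on $Z$. In particular, if $\kappa$ is not constant on $I$, no open subset of $I\times G/K$ is locally homogeneous.
\end{lem}

\begin{proof}
Let $T^2\subset G$ be the maximal torus containing $K$, and let $\Pi$ be the tangent plane at $(s,eK)$ of the surface $\Sigma=I\times T^2/K$. The element $(i,i)\in K$ fixes $\Sigma$ pointwise and acts as $-1$ on $\Pi^\perp=\gn$. This has two consequences.

First, $\Sigma$ is totally geodesic. Its metric is $p\,(ds^2+\eta^2)$ and $\eta$ is closed on $\Sigma$, so the sectional curvature of $\Pi$ is $\kappa(s)$. Second, $(i,i)$ acts as $-1$ on $\operatorname{Hom}(\Pi,\Pi^\perp)$, which is the tangent space at $\Pi$ of the Grassmannian of 2-planes. So $\Pi$ is a critical point of the sectional curvature function on that Grassmannian.

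By $G$-invariance, at every point $\kappa$ is a critical value of the sectional curvature at that point. The set of these critical values is the same at all points of $Z$, and it has measure zero by Sard's theorem. It contains the interval $\kappa(Z)$, which is therefore a point. The last claim follows by analyticity.
\end{proof}

\subsection{Two homogeneous solutions}\label{examples}
We use the notation of \S\ref{TS3} and put $\zeta=\bar xy=s\,q_1i\bar q_1$.

\subsubsection{The sphere $S^6$}
With $S=\tanh s$ and $C=\sech s$, let
\begin{equation}\label{S6}
p=C^2,\qquad u=\big(\tfrac32S-\tfrac52S^3,\ \ S-2S^3,\ \ \tfrac32(S-S^3)\big).
\end{equation}
From $p'=S''=-2pS$, $(S^3)''=p\,(6S-12S^3)$ and $w=pS^2$ one sees that \eqref{system} holds.

The standard K\"ahler form at a point $X\in S^6\subset\Im\bH\oplus\bH$ is $\imath_X\varphi$, where, in coordinates $(\xi,z)$,
$$\varphi=d\xi_{123}+\sum_{\text{cyclic in }1,2,3}d\xi_1\wedge(dz_{01}-dz_{23})$$
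is the associative 3-form. It is invariant under $(\xi,z)\mapsto(q_1\xi\bar q_1,\,q_2z\bar q_1)$. The map $F(x,y)=(S\zeta/s,\,Cx)$ is a $G$-equivariant open embedding of $TS^3$ in $S^6$. Translating back by $(q_1,q_2)$, we have $X=(Si,C)$ and
$$d\xi=i\,C^2ds+2S(A_3j-A_2k),\qquad dz=-SC\,ds+C(B-A).$$
Therefore
\begin{align*}
F^*(\imath_X\varphi)&=S\,(d\xi_{23}+dz_{01}-dz_{23})-C\textstyle\sum_{l=1}^3 d\xi_l\wedge dz_l\\
&=S\big(S^2(\sigma_0+\sigma_1)-SC^2ds\wedge\eta-\tfrac12C^2(\sigma_0+\sigma_2)\big)\\
&\qquad-C\big(C^3ds\wedge\eta+SC(\sigma_0+\sigma_1+\sigma_2)\big)\ =\ -(p\,ds\wedge\eta+u).
\end{align*}

\subsubsection{The product $S^3\times S^3$}
With $\theta=2s/\sqrt3$, let
\begin{equation}\label{S3S3}
p=\tfrac49,\qquad u=\tfrac{\sqrt3}{9}\,(\sin2\theta,\ \sin2\theta,\ 2\sin\theta).
\end{equation}
Here $w=u_2^2$, and \eqref{system} is immediate.

Identify $\SU_2^3/(\SU_2)_{\rm diag}$ with $S^3\times S^3$ by $(g_1,g_2,g_3)\mapsto(g_1\bar g_3,g_2\bar g_3)$, and let $G$ act through $(q_1,q_2)\mapsto(q_1,q_2,q_1)$. Put $D^m=\bar g_m\,dg_m$ and write $A\barwedge B=\sum_lA_l\wedge B_l$. The isotropy representation is the sum of two copies of $\bR^3$, so up to scale there is only one $\SU_2^3$-invariant 2-form, namely
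$$\varpi=(D^1-D^3)\barwedge(D^2-D^3)=(D^1-D^3)\barwedge D^2+D^3\barwedge D^1 .$$
Hence the homogeneous K\"ahler form is a constant multiple of $\varpi$.

The map $F(x,y)=(e^{2\zeta/\sqrt3},\,xe^{\zeta/\sqrt3})$ is a $G$-equivariant open embedding of $\{|y|<1\}$ in $S^3\times S^3$. It lifts to $(g_1,g_2,g_3)=(q_1e^{i\theta/2},\,q_2,\,q_1e^{-i\theta/2})$, for which
$$D^1=\Ad(e^{-i\theta/2})A+\tfrac i2d\theta,\qquad D^2=B,\qquad D^3=\Ad(e^{i\theta/2})A-\tfrac i2d\theta .$$
Thus $D^1-D^3=i\,d\theta+2\sin\theta\,(A_3j-A_2k)$ and $D^3\barwedge D^1=-d\theta\wedge A_1+2\sin2\theta\,A_{23}$. It follows that
$$F^*\varpi=d\theta\wedge\eta+\tfrac12\sin2\theta\,(\sigma_0+\sigma_1)+\sin\theta\,\sigma_2=\tfrac{9}{2\sqrt3}\,(p\,ds\wedge\eta+u).$$

\subsection{The functions $p$ and $w$ as isometric invariants}

\begin{prop}\label{invariants}
Let $(p,u)$ and $(\tilde p,\tilde u)$ be positive solutions, with $\tilde\kappa$ not constant. If the corresponding metrics have isometric open subsets, then for some sign and some constant $s_o$
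$$\tilde p(\pm s+s_o)=p(s),\qquad \tilde w(\pm s+s_o)=w(s)$$
for all $s$ in some open interval.
\end{prop}

\begin{proof}
Let $\phi$ be the isometry. We may assume that its domain is the product of an interval and a connected open set $O\subset G/K$. The curvature tensors at the points of $\phi(\{s\}\times O)$ are all equivalent, so $\tilde\kappa$ is constant on this set by Lemma \ref{sard}. As $\tilde\kappa$ is a non-constant analytic function of $\tilde s$, the coordinate $\tilde s$ is constant there too. Thus $\phi$ maps pieces of orbits into orbits.

Let $t$ and $\tilde t$ be the arc length parameters, $dt=\sqrt p\,ds$ and $d\tilde t=\sqrt{\tilde p}\,d\tilde s$. Then $\tilde t\circ\phi$ is a function of $t$ with unit gradient. After a translation and possibly a reflection of $\tilde t$, we have $\tilde t\circ\phi=t$. We denote $d/dt$ by a dot.

Write $g=dt^2+g_t$. By \eqref{metric}, the shape operator $\frac12g_t^{-1}\dot g_t$ of an orbit has the eigenvalue $\dot p/2p$ on the line orthogonal to $\gn$, and it has trace $\dot w/w$ on $\gn$. Its eigenspaces in $\gn$ are $K$-invariant, hence of even dimension. So $\dot p/2p$ is its only eigenvalue of odd multiplicity. Since $\phi$ preserves shape operators, it preserves $\dot p/p$ and $\dot w/w$. Therefore, as functions of $t$, the ratios $\tilde p/p$ and $\tilde w/w$ are constant.

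Now put $r=\sqrt{pw}=\frac23|u_2|$. The third equation in \eqref{reduced}, and the first two combined, read
$$\frac{1}{\sqrt p\;r}\,\frac{d}{dt}\big(\sqrt p\;\dot r\big)=\frac4p-12,\qquad\quad \frac{\sqrt p}{w}\,\frac{d}{dt}\Big(\frac{\dot w}{\sqrt p}\Big)=\frac{2p}{w}-12 .$$
The left hand sides do not change when $p$ and $w$ are multiplied by positive constants, or when $t$ is reflected. The first identity thus gives $\tilde p=p$, and then the second gives $\tilde w=w$. From $\tilde p=p$ we also get $d\tilde s=\pm ds$.
\end{proof}

\section{Non-homogeneous NK structures on $G/K\times\bR$}

\begin{proof}[Proof of Theorem \ref{main} (1)]
On the set where $w>0$ and $u_2>0$, the substitution $p=4u_2^2/9w$ turns \eqref{system} into a regular analytic first order system for $(u,v)$. For $(p_o,w_o)$ in the convex set $\{p_o\geq\frac49,\ 4w_o\geq p_o\}$, we solve it with the initial data
$$u(0)=(m,\,0,\,n),\qquad v(0)=(\tau n,\,-6w_o,\,\tau m),$$
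where
$$m=\tfrac12\sqrt{(9p_o-4)w_o},\qquad n=\tfrac32\sqrt{p_ow_o},\qquad \tau=3\sqrt{4w_o-p_o}.$$
Then $w(0)=w_o$, $p(0)=p_o$ and the $C_l$ vanish at $0$. So we obtain solutions.

The sign $\epsilon$ depends continuously on $(p_o,w_o)$, and we compute it at $(\frac49,\frac19)$. There, at $s=0$,
$$u=\tfrac23(A_3\wedge B_2-A_2\wedge B_3),\qquad \Theta=-\tfrac13(\sigma_1+i\sigma_3)=-\tfrac23(A_2-iB_3)\wedge(A_3+iB_2),$$
so that $\epsilon=1$. Hence all these solutions are positive near $0$.

From now on let $1<p_o<w_o$. We show that $\kappa$ is not constant. Put $\rho=u_2'/u_2$ and $\ell=\log p=2\log u_2-\log w+\text{const}$. By \eqref{reduced}, $\rho'=4-12p-\rho^2$. At $s=0$ we have $u_1=0$, and \eqref{reduced} gives
$$w'=0,\quad \ell'=2\rho,\quad w''=2p(p-6w),\quad w'''=12p\rho\,(p-4w),\quad \rho''=-24p\rho-2\rho\rho' .$$
At the same point, $\ell''=2\rho'-w''/w$ and $\ell'''=2\rho''-w'''/w$. Therefore
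$$p\,\kappa'=\tfrac12(\ell'\ell''-\ell''')=4\rho\,\Big(4-9p-\rho^2+\frac{p^2}{w}\Big)\qquad\text{at }s=0 .$$
This is negative, because $\rho(0)=\tau m/n>0$ and $p_o^2/w_o<p_o$. By Lemma \ref{sard}, the structure is not locally homogeneous.

Choose $\varepsilon>0$, depending smoothly on $(p_o,w_o)$, so that on $I=\,]-\varepsilon,\varepsilon[$ the solution is positive and $p<6w$. By \eqref{reduced},
\begin{equation}\label{concave}
(w'/p)'=2(p-6w)<0\quad\text{on }I .
\end{equation}
Suppose that two of these metrics have isometric open subsets. By Proposition \ref{invariants} and analyticity, after a translation and possibly a reflection of the second interval, the two intervals overlap and the two pairs $(p,w)$ agree on the overlap. They then define a single pair on the union, still satisfying \eqref{concave}, so $w$ has at most one critical point there. The midpoints of both intervals are critical points of $w$. Hence they coincide, and so do the parameters $(p_o,w_o)$.

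It remains only to identify $I$ with $\bR$ by $s\mapsto s/\sqrt{\varepsilon^2-s^2}$.
\end{proof}

\section{NK structures on $TS^3$}

Given $c>0$, we put $a=\frac32c^{3/2}$, so that $9c^3=4a^2$.

\begin{prop}\label{existence}
For each $c>0$ there is a unique germ at $s=0$ of a solution with $p$ even, $u$ odd and
$$p(0)=c,\qquad u'(0)=(a,c,a).$$
The functions
\begin{equation}\label{coefficients}
\frac{u_1}{s},\qquad \frac{sp-u_1}{s^3},\qquad \frac{u_0+u_2}{s},\qquad \frac{u_0-u_2}{s^3}
\end{equation}
are smooth functions of $(s^2,c)$ on a neighborhood of $\{0\}\times\,]0,+\infty[$.
\end{prop}

\begin{proof}
Since $u(0)=0$ and $v(0)=(a,0,a)$, the $C_l$ vanish at $0$. So we only have to solve \eqref{system}.

Let $\cA$ be the Banach algebra of real even power series $f=\sum f_kz^{2k}$ with norm $\sum|f_k|<\infty$. The bounded operators
$$L_1z^{2k}=\frac{z^{2k}}{2k+1},\qquad L_2z^{2k}=\frac{z^{2k+2}}{(2k+2)(2k+3)}$$
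satisfy $(zL_1f)'=f$ and $(zL_2f)''=zf$. For $\delta>0$ we look for $P\in\cA$ and $U\in\cA\otimes V$ such that $p(s)=P(s/\delta)$ and $u(s)=s\,U(s/\delta)$. Then \eqref{system} and the initial conditions are equivalent to
\begin{equation}\label{banach}
U-(a,\,L_1P,\,a)-\delta^2L_2\,(4U_2\sigma_2-12PU)=0,\qquad 9P\langle U,U\rangle-4U_2^2=0 .
\end{equation}
(The condition $P(0)=c$ is included, because the constant terms of \eqref{banach} give $9P(0)^3=4a^2$.)

The left hand sides of \eqref{banach} are smooth in $(P,U,c,\delta)$, also at $\delta=0$, where they vanish for the constants $P=c$ and $U=(a,c,a)$. At this point their differential with respect to $(P,U)$ is
$$(\hat P,\hat U)\longmapsto\big(\hat U-(L_1\hat P)\,\sigma_1,\ \ 9c^2\hat P+18c\,\langle(a,c,a),\hat U\rangle-8a\hat U_2\big).$$
Eliminating $\hat U$ leaves the operator $9c^2(1+2L_1)$. It multiplies $z^{2k}$ by $9c^2\frac{2k+3}{2k+1}$, so it is invertible. By the implicit function theorem, for $c$ near any given value and $\delta$ small, \eqref{banach} has a unique solution close to the constant one, and it depends smoothly on $(c,\delta)$. Fixing $\delta>0$ gives existence.

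Conversely, any germ as in the statement gives a solution of \eqref{banach} for all small $\delta$, which tends to the constant one as $\delta\to0$. This proves uniqueness, and so the local families agree on overlaps. The last claim holds because $P-U_1$ and $U_0-U_2$ have no constant term.
\end{proof}

\begin{lem}\label{taylor}
For the solution of Proposition \ref{existence}, with $\alpha=(4-9c)/5$,
$$c\,\kappa=-\alpha+\tfrac87\,\alpha(\alpha+1)\,s^2+O(s^4).$$
In particular, $\kappa$ is not constant unless $c=\frac49$ or $c=1$.
\end{lem}

\begin{proof}
Write
\begin{align*}
p&=c\,(1+p_1s^2+p_2s^4+\cdots),& u_1&=cs\,(1+m_1s^2+m_2s^4+\cdots),\\
w&=c^2s^2(1+w_1s^2+w_2s^4+\cdots),& u_2&=as\,(1+n_1s^2+n_2s^4+\cdots).
\end{align*}
The three equations \eqref{reduced} and $9pw=4u_2^2$ give, line by line,
\begin{align*}
3m_1&=p_1-6c,& 5m_2&=p_2-6c\,w_1,\\
2w_1&=p_1+m_1,& 3w_2&=p_2+p_1m_1+m_2,\\
6n_1&=4-12c,& 20n_2&=6n_1^2-12c\,p_1,\\
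p_1+w_1&=2n_1,& p_2+p_1w_1+w_2&=n_1^2+2n_2 .
\end{align*}
The left column yields $p_1=\alpha$ and
$$9c=4-5\alpha,\qquad 9m_1=13\alpha-8,\qquad 9w_1=11\alpha-4,\qquad 9n_1=10\alpha-2 .$$
The right column then yields
$$7p_2=8n_1^2-6c\alpha-5\alpha w_1-\tfrac53\alpha m_1+2c\,w_1=\tfrac13(10\alpha^2-4\alpha).$$
Finally, by the definition of $\kappa$, we have $c\,\kappa=-p_1+(4p_1^2-6p_2)s^2+O(s^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Choose a smooth function $0<\varepsilon(c)<1$ so that, for $|s|<\varepsilon(c)$, the solution of Proposition \ref{existence} is defined, the functions \eqref{coefficients} are smooth in $(s^2,c)$, and $p>0$, $u_1/s>0$. By \eqref{reduced}, $w$ is positive and increasing on $]0,\varepsilon(c)[$. We work on the tube $T_c=\{|y|<\varepsilon(c)\}$. The map $(x,y)\mapsto(x,\,y/\sqrt{\varepsilon(c)^2-|y|^2})$ identifies it with $TS^3$, equivariantly and smoothly in $c$.

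\smallskip
\emph{Extension over the zero section.} Proposition \ref{construction} gives an $\epsilon$-structure satisfying \eqref{NK} on the complement of the zero section. By \eqref{poly}, its 2-form is
\begin{equation}\label{smooth}
\omega=\frac{u_1}{s}\,d\lambda+\frac{sp-u_1}{s^3}\,(y\cdot dy)\wedge\lambda+\frac{u_0+u_2}{s}\,\chi_1+\frac{u_0-u_2}{s^3}\,\chi_2 .
\end{equation}
Since $s^2=|y|^2$, this is smooth on $T_c$, jointly with $c$. Along the zero section it equals $c\,d\lambda$, so it is non-degenerate everywhere. Formula \eqref{Jformula} now extends $J$ smoothly, and with it
$$g=\omega(\cdot,J\cdot),\qquad \Re\Omega=\tfrac13d\omega,\qquad \Im\Omega=-\Re\Omega(J\cdot,\cdot,\cdot).$$
By continuity $J^2=-1$, and $g$ is symmetric and non-degenerate, of signature $(6,0)$ or $(2,4)$. At a point of the zero section, the isotropy group $\SU_2$ preserves $g$ and acts on the tangent space as on $\bR^3\oplus\bR^3$. So the negative index of $g$ is a multiple of $3$, and $g$ is positive definite. By continuity again, $(\omega,\Omega)$ is an $\SU_3$-structure satisfying \eqref{NK} on all of $T_c$. This defines the family $(g_c,J_c)$.

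\smallskip
\emph{Local homogeneity.} If $c\neq1,\frac49$, then $g_c$ is not locally homogeneous on any open set, by Lemmas \ref{sard} and \ref{taylor}. If $c=1$ or $c=\frac49$, the uniqueness in Proposition \ref{existence} shows that the solution is \eqref{S6} or \eqref{S3S3}, respectively. By \S\ref{examples} and Lemma \ref{Jlemma}, the embedding $F$ pulls the homogeneous NK structure back to $(g_c,\pm J_c)$. The equivariant map $(x,y)\mapsto(x,-y)$ changes the sign of \eqref{smooth}, so after composing $F$ with it we may assume that the sign is $+$. Thus $(T_c,g_c,J_c)$ is $G$-equivalent to a tubular neighborhood of the singular orbit $F(S^3)$ in $S^6$ or in $S^3\times S^3$.

\smallskip
\emph{Non-isometry.} Suppose that $g_c$ and $g_{\tilde c}$ have isometric open subsets, which we may take disjoint from the zero sections. The metric $g_1$ has constant curvature $1$, whereas $g_{4/9}$ has planes of curvature $\kappa=0$. So if $c$ and $\tilde c$ both belong to $\{1,\frac49\}$, they are equal.

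Otherwise we may assume that $\tilde\kappa$ is not constant, and apply Proposition \ref{invariants}. The sign there is $+$, because $w$ and $\tilde w$ are both increasing. By analyticity,
$$\tilde p(s+s_o)=p(s),\qquad \tilde w(s+s_o)=w(s)$$
on the whole non-empty interval where $0<s<\varepsilon(c)$ and $0<s+s_o<\varepsilon(\tilde c)$. If $s_o\neq0$, at the left endpoint of this interval one of $w$, $\tilde w$ tends to $0$ and the other to a positive number, which is impossible. Hence $s_o=0$, and $c=p(0)=\tilde p(0)=\tilde c$.
\end{proof}

\end{document}
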